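\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hu}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\WTC}{\mathfrak{W}\Theta\mathfrak{C}}

\begin{document}
\title[Weak topologies and Carath\'eodory skew-product flows]
{Weak topologies and Carath\'eodory skew-product flows.
A short proof of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Novo and Obaya proved that triangular Carath\'eodory systems with
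$L^1_{loc}$-equicontinuous $m$-bounds have solutions which vary continuously
in the weak topology $\sigma_\Theta$, and that they induce a continuous local
skew-product flow over the hull. We give a short, self-contained proof under
the same assumptions. It rests on one lemma about primitives and on Gronwall's
inequality. The longest step of the original proof, which constructs
$m$-bounds on the hull from limits of measures, is shown to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}
The subject of this paper is the main result of Longo, Novo and
Obaya~\cite{LNO2}, which concerns the Carath\'eodory problems
\begin{equation}\label{eq:system}
\begin{cases}
\dot x=f(t,x), &x(0)=x_0\,,\\
\dot y=F(t,x)\,y+h(t,x), &y(0)=y_0\,.
\end{cases}
\end{equation}
The vector fields range over sets with $L^1_{loc}$-equicontinuous $m$-bounds.
Each $f$ is locally Lipschitz in $x$, with no uniformity in $f$, whereas $F$
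and $h$ need not be continuous in $x$. The result has two parts: the solutions
depend continuously on $(f,F,h,x_0,y_0)$ for a weak topology $\sigma_\Theta$
\cite[Theorem~3.8]{LNO2}, and they define a continuous local skew-product flow
over the hull of $(f,F,h)$ \cite[Theorem~3.9]{LNO2}. The applications to
dichotomies and attractors in that paper are built on it. Both parts are
proved here in full, as Theorems~\ref{thm:solutions} and~\ref{thm:flow}, and
no result of~\cite{LNO2} is assumed.
\par\smallskip
Continuous dependence under convergence of the integrals of the vector fields
has a long history; see Kurzweil and Vorel~\cite{KV}, Neustadt~\cite{Ne},
Miller and Sell~\cite{MS} and Artstein~\cite{A1,A2}. Topologies defined
through moduli of continuity come from Longo \emph{et al.}~\cite{LNO1,LNO2}.
The proof in~\cite{LNO2} first transfers the equicontinuity of the $m$-bounds
from a set to its closure \cite[Proposition~2.15]{LNO2}. This takes the vague
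compactness of bounded sets of measures, the Lebesgue--Besicovitch
differentiation theorem and the construction of a new representative of each
limit function. Each of the two equations is then treated by truncating the
solutions, extracting a convergent subsequence and identifying its limit, with
a further lemma on limits of products for the linear one. The transfer of the
bounds to the closure is also found in later versions of the theory, for delay
equations \cite[Proposition~2.19]{LNO3} and for equations given by parametric
measures \cite[Section~4]{LNOS}. None of these steps occurs below.
\par\smallskip
Section~\ref{sectopo} fixes the setting and contains the only lemma of the
paper: along a sequence with equicontinuous $m$-bounds, convergence in
$\sigma_\Theta$ gives uniform convergence of the primitives along curves. The
idea of stopping a curve at a rational time, with which its proof begins, is
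taken from \cite[Lemma~2.13]{LNO2}.
\par\smallskip
In Section~\ref{secflow} the time translations, the nonlinear equation and the
linear equation are each reduced to this lemma by one identity. For the
nonlinear equation, the perturbed solution is regarded as an approximate
solution of the limit equation, so that only the Lipschitz bound of the limit
is needed. This kind of estimate is classical (see Coddington and Levinson
\cite[Chapter~1]{CL} and Sontag \cite[Appendix~C]{So}). So is the control of a
linear equation by the primitives of its coefficients (see Dole\v zal and
Kurzweil~\cite{DK}, Opial~\cite{Op} and Reid~\cite{Re}).
\par\smallskip
The main saving comes at the end of that section. All the estimates ask for
equicontinuity along the approximating sequence only, and they allow any
limit. Hence they apply when an arbitrary point of the hull is approached by
translates of $(f,F,h)$. These translates are dense, and the principle of
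extension by continuity (Bourbaki \cite[Chapter~I, \S8.5]{Bo}) can be adapted
to a local flow. It gives both the openness of the domain and the continuity,
with no need for uniform $m$-bounds on the hull.

\section{Topological preliminaries}\label{sectopo}
We first collect the definitions from~\cite{LNO2} which enter the statements,
and then study the primitives of a Carath\'eodory function.

\subsection{Spaces and the weak topology}
The euclidean norm of a vector or a matrix is written $|\cdot|$, the supremum
norm is written $\|\cdot\|_\infty$, and $B_j=\{x\in\R^N\mid |x|\le j\}$ for
$j\in\N$. A \emph{rational interval} is an interval $[q_1,q_2]$ with
$q_1<q_2$ in $\Q$.

\begin{defn}
A Borel function $g\colon\R\times\R^N\to\R^M$ is \emph{Carath\'eodory} if for
each $j\in\N$ it has an \emph{$m$-bound} on $B_j$, that is, a non-negative
$m_g^j\in L^1_{loc}$ with $\sup_{x\in B_j}|g(t,x)|\le m_g^j(t)$ for a.e.~$t$.
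It belongs to $\LC$ if, in addition, $M=N$ and for each $j\in\N$ there is a
non-negative $l_g^j\in L^1_{loc}$ such that, for a.e.~$t$,
\[
|g(t,x)-g(t,z)|\le l_g^j(t)\,|x-z|\qquad\text{for all }x,z\in B_j\,.
\]
For $g\in\LC$ we always take $m_g^j(t)=\sup_{x\in B_j}|g(t,x)|$.
\end{defn}

\begin{defn}
A set $E$ of Carath\'eodory functions has \emph{$L^1_{loc}$-equicontinuous
$m$-bounds} if these can be chosen so that, for each $j\in\N$, the functions
$t\mapsto\int_0^t m_g^j(s)\,ds$, $g\in E$, are equicontinuous on every compact
interval. The same is said of a single function $g$ when it holds for the set
of its translates $g_t(s,x)=g(s+t,x)$, $t\in\R$.
\end{defn}

By subdividing a compact interval $I$ into short ones, such a set satisfies
\begin{equation}\label{eq:bounded}
\sup_{g\in E}\int_I m_g^j(s)\,ds<\infty\,.
\end{equation}

\begin{defn}
A \emph{suitable set of moduli of continuity} is a family
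$\Theta=\{\theta_j^I\}$, indexed by $j\in\N$ and the rational intervals $I$,
of continuous non-decreasing functions on $[0,\infty)$ which vanish at $0$ and
satisfy $\theta_i^I\le\theta_j^J$ for $i\le j$ and $I\subset J$. We put
\[
\K_j^I=\big\{x\in C(I,B_j)\;\big|\;|x(t)-x(s)|\le\theta_j^I(|t-s|)
\text{ for all }s,t\in I\big\}\,.
\]
The space $\WTC(\R^M)$ consists of the Carath\'eodory functions $g$ such that
\begin{itemize}
\item[(W)] the map $x\mapsto\int_I g(s,x(s))\,ds$ is continuous on each
$\K_j^I$.
\end{itemize}
Its topology $\sigma_\Theta$ is given by the seminorms
\[
p_{I,j}(g)=\sup_{x\in\K_j^I}\bigg|\int_I g\big(s,x(s)\big)\,ds\,\bigg|\,.
\]
\end{defn}

We abbreviate $\WTC=\WTC(\R^N)$; the Lipschitz condition gives
$\LC\subset\WTC$. Each $\K_j^I$ contains the constants in $B_j$, and it is
compact by the Arzel\`a--Ascoli theorem. Since $\theta_j^I$ is non-decreasing,
a curve in $B_j$ which has this modulus on a closed subinterval of $I$ becomes
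an element of $\K_j^I$ when it is extended by constants.

If $(p_i)_{i\in\N}$ enumerates the seminorms, then $\sigma_\Theta$ is induced
by the pseudometric $d(g,\tilde g)=\sum_i2^{-i}\min\{1,p_i(g-\tilde g)\}$. We
work with actual functions throughout. Remark~\ref{rmk:classes} explains why
it makes no difference to identify those which agree almost everywhere, as is
done in~\cite{LNO2}.

\subsection{Primitives along curves}
Let $\Theta$ be any suitable set of moduli of continuity. For a rational
interval $I=[q_1,q_2]$, $j\in\N$ and $g\in\WTC(\R^M)$, define
\[
P_j^Ig\colon I\times\K_j^I\to\R^M,\qquad
P_j^Ig(t,x)=\int_{q_1}^t g\big(s,x(s)\big)\,ds\,.
\]
We write $Pg$ once $I$ and $j$ have been fixed.

\begin{lem}\label{lem:primitive}
Fix $I$ and $j$, and let $g\in\WTC(\R^M)$.
\begin{itemize}
\item[\rm(i)] $Pg$ is uniformly continuous on $I\times\K_j^I$.
\item[\rm(ii)] If $g_n\to g$ in $(\WTC(\R^M),\sigma_\Theta)$ and
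$\{g_n\mid n\in\N\}$ has $L^1_{loc}$-equicontinuous $m$-bounds, then
$\|P(g_n-g)\|_\infty\to0$.
\end{itemize}
\end{lem}
\begin{proof}
For $r,t\in I$ and $x\in\K_j^I$ we have
\begin{gather}
Pg(r,x)=\int_I g\big(s,x(\min\{s,r\})\big)\,ds
-\int_r^{q_2}g\big(s,x(r)\big)\,ds\,,\label{eq:stop}\\
|Pg(t,x)-Pg(r,x)|\le\bigg|\int_r^t m_g^j(s)\,ds\,\bigg|\,.\label{eq:time}
\end{gather}
When $r\in(q_1,q_2)\cap\Q$, the two curves on the right of~\eqref{eq:stop} lie
in $\K_j^I$ and $\K_j^{[r,q_2]}$ respectively, and they depend continuously
on~$x$.
\par\smallskip
(i) By (W), $Pg(r,\cdot)$ is continuous for these $r$. By~\eqref{eq:time},
every $Pg(t,\cdot)$ is a uniform limit of such functions, so it is continuous.
By~\eqref{eq:time} again, $Pg$ is jointly continuous, and its domain is
compact.
\par\smallskip
(ii) Given $\ep>0$, the equicontinuity provides a finite set
$R\subset(q_1,q_2)\cap\Q$ such that each $t\in I$ has an $r\in R$ with
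$|\int_r^t(m_{g_n}^j+m_g^j)\,ds|\le\ep$ for all $n$. Then~\eqref{eq:stop}
and~\eqref{eq:time}, applied to $g_n-g$, give
\[
\|P(g_n-g)\|_\infty\le\ep+p_{I,j}(g_n-g)+\max_{r\in R}\,p_{[r,q_2],j}(g_n-g)\,,
\]
and the right-hand side tends to $\ep$.
\end{proof}

\begin{rmk}\label{rmk:classes}
A function $g\in\WTC(\R^M)$ vanishes a.e.\ in $\R^{1+N}$ if and only if all
its seminorms vanish (compare \cite[Proposition~2.5]{LNO2}). Indeed, if they
vanish, the constant curves show that $g(\cdot,c)=0$ a.e.\ for each
$c\in\R^N$, and Fubini's theorem applies. Conversely, let $g=0$ a.e.,
$x\in\K_j^I$ and $0<\lambda<1$. By Fubini's theorem there is a $c$ with
$|c|\le(1-\lambda)j$ such that $g(s,\lambda x(s)+c)=0$ for a.e.\ $s\in I$. The
curves $\lambda x+c$ lie in $\K_j^I$ and tend to $x$ as $\lambda\to1$, so (W)
yields $\int_Ig(s,x(s))\,ds=0$. Thus the metric spaces of~\cite{LNO2} are
obtained by identifying points at distance zero. Convergent sequences, open
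sets and continuous maps all pass to such a quotient.
\end{rmk}

\section{Continuity of the solutions and of the flow}\label{secflow}
In this section Lemma~\ref{lem:primitive} is applied first to the time
translations and then to the solutions of~\eqref{eq:system}. The two results
are afterwards combined on the hull.

\begin{prop}\label{prop:base}
Let $\Theta$ be a suitable set of moduli of continuity and $g\in\WTC(\R^M)$.
\begin{itemize}
\item[\rm(i)] $t\mapsto g_t$ is a continuous map from $\R$ to
$(\WTC(\R^M),\sigma_\Theta)$.
\item[\rm(ii)] If $g_n\to g$ in $(\WTC(\R^M),\sigma_\Theta)$ and
$\{g_n\mid n\in\N\}$ has $L^1_{loc}$-equicontinuous $m$-bounds, then
$d\big((g_n)_t,g_t\big)\to0$ uniformly for $t$ in compact sets.
\end{itemize}
\end{prop}
\begin{proof}
Fix a rational interval $I=[q_1,q_2]$ and $j,T\in\N$, and let
$J=[q_1-T,q_2+T]$. For $|t|\le T$ and $x\in\K_j^I$, let $x^t\in\K_j^J$ be the
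curve $x(\cdot-t)$, extended by constants from $I+t$ to $J$. Then
\begin{equation}\label{eq:shift}
\int_I g_t\big(s,x(s)\big)\,ds=P_j^Jg(q_2+t,x^t)-P_j^Jg(q_1+t,x^t)\,.
\end{equation}
Since $\|x^t-z^s\|_\infty\le\|x-z\|_\infty+\theta_j^I(|t-s|)$,
Lemma~\ref{lem:primitive}(i) shows that~\eqref{eq:shift} is a uniformly
continuous function of $(t,x)\in[-T,T]\times\K_j^I$. Hence the Carath\'eodory
function $g_t$ satisfies (W), and $p_{I,j}(g_s-g_t)\to0$ as $s\to t$. This
proves (i). For (ii), apply~\eqref{eq:shift} to $g_n-g$ and use
Lemma~\ref{lem:primitive}(ii):
\[
\sup_{|t|\le T}p_{I,j}\big((g_n)_t-g_t\big)\le2\,\|P_j^J(g_n-g)\|_\infty\to0\,.
\qedhere
\]
\end{proof}

The following textbook facts are all that we need from the theory of
Carath\'eodory equations (see Coddington and Levinson~\cite{CL} and
Hale~\cite{Ha}).

\begin{thm}\label{thm:classical}
The following statements hold.
\begin{itemize}
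\item[\rm(i)] For $f\in\LC$ and $x_0\in\R^N$, the problem $\dot x=f(t,x)$,
$x(0)=x_0$ has a unique maximal solution $x(\cdot,f,x_0)$. It is locally
absolutely continuous on an open interval $I_{f,x_0}$, and it is unbounded
near any finite endpoint of $I_{f,x_0}$.
\item[\rm(ii)] A linear Cauchy problem whose coefficients are locally
integrable on an interval has a unique locally absolutely continuous solution
on that interval.
\item[\rm(iii)] {\rm(Gronwall)} If $u\ge0$ is continuous and $l\ge0$ is
integrable on a compact interval $J\ni0$, and
$u(t)\le c+|\int_0^t l(s)\,u(s)\,ds|$ on $J$, then
$u\le c\,\exp\int_J l(s)\,ds$.
\end{itemize}
\end{thm}

In particular, for Carath\'eodory $F$ and $h$, the second component
$y(\cdot,f,F,h,x_0,y_0)$ of the solution of~\eqref{eq:system} is defined on
all of $I_{f,x_0}$.

\begin{defn}\label{def:theta}
If $E\subset\LC$ has $L^1_{loc}$-equicontinuous $m$-bounds, the set of moduli
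\emph{determined by $E$} is
\[
\theta_j^I(s)=\sup_{t\in I,\,g\in E}\int_t^{t+s}m_g^j(u)\,du\,.
\]
\end{defn}

These functions are finite and continuous by the equicontinuity, they vanish
at $0$, and they are non-decreasing in $s$, $I$ and $j$. So they form a
suitable set. In the next theorem the limits $f$, $F$ and $h$ are not required
to lie in $E$, $B$ and $C$.

\begin{thm}\label{thm:solutions}
Let $E\subset\LC$ have $L^1_{loc}$-equicontinuous $m$-bounds, and let $\Theta$
be determined by $E$. Let $B\subset\WTC(\R^{N\times N})$ and $C\subset\WTC$
have $L^1_{loc}$-equicontinuous $m$-bounds as well. Suppose that $f_n\in E$
tends to $f\in\LC$ in $\sigma_\Theta$ and that $x_{0,n}\to x_0$ in $\R^N$, and
let $[T_1,T_2]\subset I_{f,x_0}$.
\begin{itemize}
\item[\rm(i)] $[T_1,T_2]\subset I_{f_n,x_{0,n}}$ for all large $n$, and
$x(\cdot,f_n,x_{0,n})\to x(\cdot,f,x_0)$ uniformly on $[T_1,T_2]$.
\item[\rm(ii)] If moreover $F_n\in B$ and $h_n\in C$ tend in $\sigma_\Theta$
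to $F\in\WTC(\R^{N\times N})$ and $h\in\WTC$, and $y_{0,n}\to y_0$ in $\R^N$,
then, uniformly on $[T_1,T_2]$,
\[
y(\cdot,f_n,F_n,h_n,x_{0,n},y_{0,n})\to y(\cdot,f,F,h,x_0,y_0)\,.
\]
\end{itemize}
\end{thm}
\begin{proof}
Write $x_n$, $y_n$, $x$, $y$ for the solutions. Choose a rational interval
$I\subset I_{f,x_0}$ which contains $0$ and $[T_1,T_2]$, and an integer
$j>1+\max_{t\in I}|x(t)|$.
\par\smallskip
(i) By Lemma~\ref{lem:primitive}(ii),
\[
\ep_n:=\big(|x_{0,n}-x_0|+2\,\|P(f_n-f)\|_\infty\big)
\exp\int_I l_f^j(s)\,ds\;\longrightarrow\;0\,.
\]
Take any $n$ with $\ep_n\le1$, so that $|x_{0,n}|<j$. Let $[\alpha,\beta]$ be
the largest subinterval of $I$ containing $0$ on which $x_n$ is defined and
stays in $B_j$; it is closed by Theorem~\ref{thm:classical}(i). On this
interval $|\dot x_n|\le m_{f_n}^j$ a.e., so by Definition~\ref{def:theta} the
curve $x_n|_{[\alpha,\beta]}$ extends by constants to an element of $\K_j^I$.
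Therefore, for $t\in[\alpha,\beta]$, the first integral in
\begin{align*}
x_n(t)-x(t)=x_{0,n}-x_0&+\int_0^t(f_n-f)\big(s,x_n(s)\big)\,ds\\
&+\int_0^t\big[f\big(s,x_n(s)\big)-f\big(s,x(s)\big)\big]\,ds
\end{align*}
has norm at most $2\,\|P(f_n-f)\|_\infty$. The second integrand has norm at
most $l_f^j\,|x_n-x|$, and Gronwall's inequality gives
\[
|x_n(t)-x(t)|\le\ep_n\qquad\text{for }t\in[\alpha,\beta]\,.
\]
In particular $|x_n(\alpha)|<j$ and $|x_n(\beta)|<j$, so maximality forces
$[\alpha,\beta]=I$. This proves (i). It also shows that $x_n\in\K_j^I$ for
large $n$, and hence that $x\in\K_j^I$.
\par\smallskip
(ii) For these $n$ and $t\in I$, put $A_n(t)=F_n(t,x_n(t))$,
$A(t)=F(t,x(t))$ and
\[
D_n(t)=\int_0^t(A_n-A)\,ds\,,\qquad
c_n(t)=\int_0^t\big[h_n\big(s,x_n(s)\big)-h\big(s,x(s)\big)\big]\,ds\,.
\]
Since $x_n\to x$ in $\K_j^I$, the two parts of Lemma~\ref{lem:primitive} give
\[
\|D_n\|_\infty\le2\,\|P(F_n-F)\|_\infty
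+2\,\|PF(\cdot,x_n)-PF(\cdot,x)\|_\infty\to0\,,
\]
and $\|c_n\|_\infty\to0$ by the same inequality for $h$. Subtracting the
equations for $y_n$ and $y$, and integrating $(A_n-A)\,y$ by parts, we obtain
\begin{gather*}
y_n(t)-y(t)=r_n(t)+\int_0^tA_n\,(y_n-y)\,ds\,,\\
\text{where}\quad
r_n(t)=y_{0,n}-y_0+c_n(t)+D_n(t)\,y(t)-\int_0^tD_n\,\dot y\,ds\,.
\end{gather*}
Here $\|r_n\|_\infty\to0$, because $y$ is bounded and $\dot y$ is integrable
on $I$. Gronwall's inequality and~\eqref{eq:bounded} now yield
\[
\|y_n-y\|_\infty\le\|r_n\|_\infty\,\exp\int_I m_{F_n}^j(s)\,ds\;\longrightarrow\;0\,.
\qedhere
\]
\end{proof}

We turn to the hull. Let $f\in\LC$ have $L^1_{loc}$-equicontinuous $m$-bounds,
and let $\Theta$ be determined by $\{f_t\mid t\in\R\}$, that is,
\begin{equation}\label{eq:thetaf}
\theta_j^I(s)=\sup_{t\in\R}\int_t^{t+s}m_f^j(u)\,du\,.
\end{equation}
The closure of $\{f_t\mid t\in\R\}$ in $(\LC,\sigma_\Theta)$ is denoted by
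$\mathrm{Hull}(f)$. Given $F\in\WTC(\R^{N\times N})$ and $h\in\WTC$, the
closure of $\{(f_t,F_t,h_t)\mid t\in\R\}$ in
$\LC\times\WTC(\R^{N\times N})\times\WTC$, with $\sigma_\Theta$ on each factor,
is denoted by $\Hu$. For a point $\omega=(g,G,k,x_0,y_0)$ of
$\Omega=\Hu\times\R^N\times\R^N$ we write $I_\omega=I_{g,x_0}$.

\begin{thm}\label{thm:flow}
Assume that each of $f\in\LC$, $F\in\WTC(\R^{N\times N})$ and $h\in\WTC$ has
$L^1_{loc}$-equicontinuous $m$-bounds, with $\Theta$ given
by~\eqref{eq:thetaf}.
\begin{itemize}
\item[\rm(i)] $\U_1=\{(t,g,x_0)\mid t\in I_{g,x_0}\}$ is an open subset of
$\R\times\mathrm{Hull}(f)\times\R^N$, and
\[
\Pi\colon\U_1\to\mathrm{Hull}(f)\times\R^N,\qquad
\Pi(t,g,x_0)=\big(g_t,x(t,g,x_0)\big)\,,
\]
is a continuous local skew-product flow.
\item[\rm(ii)] $\U_2=\{(t,\omega)\mid t\in I_\omega\}$ is an open subset of
$\R\times\Omega$, and $\Psi\colon\U_2\to\Omega$,
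\[
\Psi(t,\omega)=\big(g_t,G_t,k_t,x(t,g,x_0),y(t,g,G,k,x_0,y_0)\big)\,,
\]
is a continuous local skew-product flow.
\end{itemize}
\end{thm}
\begin{proof}
Statement (i) is the case $F=0$, $h=0$ of (ii), so we prove (ii). If
$(f_{s_n},F_{s_n},h_{s_n})$ tends to $(g,G,k)\in\Hu$, then
$(f_{s_n+t},F_{s_n+t},h_{s_n+t})$ tends to $(g_t,G_t,k_t)$ by
Proposition~\ref{prop:base}, and $g_t\in\LC$. Thus $\Psi$ takes its values in
$\Omega$. Clearly $\Psi(0,\omega)=\omega$, and the uniqueness of solutions
gives $I_{\Psi(t,\omega)}=I_\omega-t$ and
$\Psi(s,\Psi(t,\omega))=\Psi(s+t,\omega)$. Each trajectory
$\Psi(\cdot,\omega)$ is continuous by Proposition~\ref{prop:base}(i).

Let $d$ also denote the sum of the distances in the five components of
$\Omega$, and consider the dense subset
\[
\Omega_0=\{(f_s,F_s,h_s)\mid s\in\R\}\times\R^N\times\R^N.
\]
Proposition~\ref{prop:base}(ii) and Theorem~\ref{thm:solutions}, with $E$, $B$
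and $C$ the sets of translates of $f$, $F$ and $h$, give the following
property.
\begin{itemize}
\item[$(*)$] If $\omega_n\in\Omega_0$ tends to $\omega\in\Omega$ and
$J\subset I_\omega$ is a compact interval, then $J\subset I_{\omega_n}$ for
large $n$ and $\Psi(\cdot,\omega_n)\to\Psi(\cdot,\omega)$ uniformly on $J$.
\end{itemize}

Fix $(t_0,\omega)\in\U_2$, a compact interval $J\subset I_\omega$ with $0$ and
$t_0$ in its interior, and $\ep>0$. By $(*)$ there is an open ball $V$ about
$\omega$ such that every $\omega'\in V\cap\Omega_0$ satisfies
\begin{equation}\label{eq:tube}
J\subset I_{\omega'}\qquad\text{and}\qquad
d\big(\Psi(t,\omega'),\Psi(t,\omega)\big)\le\ep\quad\text{for all }t\in J\,.
\end{equation}
Now let $\omega'$ be any point of $V$. It is the limit of a sequence in
$V\cap\Omega_0$, so $(*)$, applied this time at $\omega'$, gives the
inequality in~\eqref{eq:tube} for all $t\in J\cap I_{\omega'}$. In particular,
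the $x$-component of $\Psi(\cdot,\omega')$ is bounded on $J\cap I_{\omega'}$.
By Theorem~\ref{thm:classical}(i) no endpoint of $I_{\omega'}$ lies in $J$,
that is, $J\subset I_{\omega'}$. Hence~\eqref{eq:tube} holds for every
$\omega'\in V$.

It follows that $\U_2$ contains the neighborhood $J\times V$ of
$(t_0,\omega)$, and that on this neighborhood
\[
d\big(\Psi(t,\omega'),\Psi(t_0,\omega)\big)
\le\ep+d\big(\Psi(t,\omega),\Psi(t_0,\omega)\big)\,.
\]
The last term tends to $0$ as $t\to t_0$, so $\Psi$ is continuous at
$(t_0,\omega)$.
\end{proof}

\begin{rmk}
The density argument also recovers \cite[Theorem~3.1]{LNO2}. Let $\Theta$ be
any suitable set of moduli and let $E\subset\WTC(\R^M)$ have
$L^1_{loc}$-equicontinuous $m$-bounds. Take $\Omega_0=E$, its closure
$\overline E$ as $\Omega$, $I_\omega=\R$ and $\Psi(t,g)=g_t$. Then $(*)$ is
Proposition~\ref{prop:base}(ii), and the last two paragraphs of the proof show
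that $(t,g)\mapsto g_t$ is continuous from $\R\times\overline E$ to
$\WTC(\R^M)$.
\end{rmk}

\end{document}
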